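\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\def\GL{\mathrm{GL}}
\def\Li{\mathrm{Li}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\KK{\mathbb{K}}
\def\ii{\mathrm{i}}

\begin{document}
\title{A complete system of functional relations for the Arakawa--Kaneko zeta-functions associated with $\GL_2(\CC)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Komori and Tsumura attached a zeta-function of four variables to each matrix in a certain subset of $\GL_2(\CC)$, and proved difference and duality relations for it. We treat every matrix, and show that three of these relations generate all polynomial relations among the translates and partial derivatives of these functions. We also continue the functions in all four variables and determine their singular hyperplanes. For poly-Bernoulli numbers of negative index, we show that three classical formulas generate all polynomial recurrences of bounded length.
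\end{abstract}

\section{Introduction}

Let $\Li_k(z)=\sum_{n\ge1}z^nn^{-k}$. The poly-Bernoulli numbers of Kaneko \cite{Ka} and Arakawa--Kaneko \cite{AK} are the coefficients in
\[
\frac{\Li_k(1-e^{-t})}{1-e^{-t}}=\sum_{m\ge0}B_m^{(k)}\frac{t^m}{m!},\qquad
\frac{\Li_k(1-e^{-t})}{e^t-1}=\sum_{m\ge0}C_m^{(k)}\frac{t^m}{m!}.
\]
They satisfy the classical formulas
\begin{equation}\label{classical}
B_m^{(-k)}=B_k^{(-m)},\qquad C_m^{(-k-1)}=C_k^{(-m-1)},\qquad B_m^{(-k)}=C_m^{(-k)}+C_{m-1}^{(-k-1)}
\end{equation}
for $k\ge0$ and $m\ge1$. They are interpolated, up to sign, by the functions
\[
\xi(u;s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\frac{\Li_u(1-e^{-t})}{e^t-1}dt,\qquad
\eta(u;s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\frac{\Li_u(1-e^{t})}{1-e^t}dt
\]
of \cite{AK} and Kaneko--Tsumura \cite{KaT}. Yamamoto \cite{Ya} proved that $\eta$ is entire and that $\eta(u;s)=\eta(s;u)$.

Komori and Tsumura \cite{KT} unified these functions. Let $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL_2(\CC)$ act by M\"obius transformations, and suppose that
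\begin{equation}\label{cond}
g([1,\infty])\cap[1,\infty]\subset\{g1,g\infty\}\cap\{1,\infty\}.
\end{equation}
With the Lerch transcendent $\Phi(z,u,y)=\sum_{n\ge0}z^n(n+y)^{-u}$, they set
\[
\xi_D(u,s;y,w;g)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-wt}\frac{\Phi(ge^t,u,y)}{ce^t+d}dt .
\]
Their main results are a difference relation and three infinite families of duality relations, indexed by $n\ge0$ \cite[Theorems 4.1 and 4.3]{KT}. (We use the numbering of the arXiv version.) Put $Z(u,s;y,w;g)=\xi_D(u,s;y,w-1;g)$, and let $D_u$ be the shift $u\mapsto u+1$, and similarly for the other variables. The difference relation, one duality relation with $n=1$, and the duality relation with $n=0$ can be written as
\begin{gather}
(c+dD_w-aD_y-bD_yD_w)Z=y^{-u}w^{-s},\label{R1}\\
(b-dD_y^{-1})(D_u^{-1}-y)Z=(b+aD_w^{-1})(D_s^{-1}-w)Z,\label{R2}\\
Z(s,u;w,y;g^{-1})=-(\det g)\,Z(u,s;y,w;g).\label{R3}
\end{gather}
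Further duality formulas, including multi-indexed ones, are given in \cite{KST,Ni,BKN}. To our knowledge, the problem of finding all the relations has not been treated.

In this paper we show that \eqref{R1}--\eqref{R3} are complete. They generate every polynomial relation among the translates and derivatives of the functions $Z$, even when several matrices occur. The coefficients may involve arbitrary meromorphic functions on $\CC^4$, functions of $(u,y)$ alone and functions of $(s,w)$ alone. We impose no condition on $g$.

In Section \ref{s2}, we prepare some lemmas. The two longer proofs are postponed to Section \ref{s7}.

In Section \ref{s3}, we define $Z$ for every $g$. The possibility of removing \eqref{cond} by a change of paths was pointed out in \cite[Remark 4.6]{KT}. We rotate the paths, as is done for Euler--Mellin integrals in \cite{NP,BFP}.

In Section \ref{s4}, we extend the relations of \cite{KT} to every $g$ and prove the completeness (see Theorem \ref{complete}). As a consequence, $Z$ satisfies an algebraic differential equation if and only if $g$ is diagonal or antidiagonal (see Corollary \ref{pde}).

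In Section \ref{s5}, we continue $Z$ in all four variables and determine its singular hyperplanes (see Theorem \ref{cont}). For the Lerch zeta-function, such a study was made by Lagarias and Li \cite{LL}. We use a Mellin--Barnes integral, as Matsumoto \cite{Ma} did for multiple zeta-functions. The theorem covers the case $g1=1$, for which \cite[Remark 5.10]{KT} indicates possible singularities. It also corrects \cite[Theorem 5.3]{KT} (see Example \ref{xi}).

In Section \ref{s6}, we determine all linear recurrences of bounded length for the poly-Bernoulli polynomials of negative index associated with $\GL_2(\CC)$ (see Theorem \ref{linear}). We then prove that \eqref{classical} is complete even for nonlinear recurrences (see Theorem \ref{numbers}).

\section{Preliminaries}\label{s2}

We write $\ii=\sqrt{-1}$. For $g\in\GL_2(\CC)$ put
\[
P=P_g(p,q)=c+dq-ap-bpq .
\]
In integrals we always have $p=e^{-x}$, $q=e^{-t}$, $X=e^x-1$ and $T=e^t-1$. Then
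\[
e^{x+t}P=a_0+a_1X+(a_2+a_3X)T,\qquad (a_0,a_1,a_2,a_3)=(c+d-a-b,\ c+d,\ c-a,\ c),
\]
and $a_0a_3-a_1a_2=\det g$. To the vanishing of each $a_j$ we attach a linear form:
\[
\begin{array}{c|c|c|c}
a_0=0&a_1=0&a_2=0&a_3=0\\
g1=1&g1=\infty&g\infty=1&g\infty=\infty\\ \hline
u+s&y+s&u+w&y+w
\end{array}
\]
Let $\mathcal L(g)$ be the set of the forms whose condition holds. It has at most two elements.

For $|\alpha|<\pi$, let $\Lambda_\alpha$ be the arc $1+e^{\ii\alpha}[0,\infty]$ on the Riemann sphere. Let $I_\alpha$ be the path $x=\log(1+re^{\ii\alpha})$, $0<r<\infty$. Powers and logarithms have their principal values.

\begin{definition}
A pair $(\alpha,\beta)$ is \emph{admissible} for $g$ if $\Lambda_\alpha$ and $g\Lambda_\beta$ meet at most at common endpoints, and make a nonzero angle there.
\end{definition}

In this case $(\beta,\alpha)$ is admissible for $g^{-1}$. Put
\[
\phi(x)=e^{\ii\beta}\frac{a_2+a_3X}{a_0+a_1X},\qquad\text{so that}\qquad g^{-1}e^x=1-\frac{e^{\ii\beta}}{\phi(x)} .
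\]
Admissibility means that $\phi$ has no zero or pole on $I_\alpha$ and that, for some $\theta<\pi$,
\begin{equation}\label{adm}
|\arg\phi(x)|\le\theta\qquad(x\in I_\alpha).
\end{equation}

\begin{lemma}\label{exist}
Every $g\in\GL_2(\CC)$ has an admissible pair. For any such pair we have, on $I_\alpha\times I_\beta$,
\begin{equation}\label{size}
|P|\asymp\frac{|a_0|+|a_1|r+|a_2|\rho+|a_3|r\rho}{(1+r)(1+\rho)}\qquad(r=|X|,\ \rho=|T|).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{adm} it suffices that the nonzero numbers among $a_0$, $a_1e^{\ii\alpha}$, $a_2e^{\ii\beta}$, $a_3e^{\ii(\alpha+\beta)}$ lie in a sector of opening less than $\pi$. If some $a_j$ vanishes, the others can be given the same argument. Otherwise let $\delta=\arg(a_0a_3/a_1a_2)\in(-\pi,\pi]$. We can then make the four arguments, measured from that of $a_0$, equal to $0,-\delta/2,-\delta/2,0$. A small perturbation ensures $\alpha,\beta\not\equiv\pi\pmod{2\pi}$.

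For the estimate, note that
\begin{equation}\label{factor}
e^{x+t}P=(a_0+a_1X)(1+\rho\phi),
\end{equation}
and that $|1+\rho\phi|\asymp1+\rho|\phi|$ by \eqref{adm}. A linear function $a_0+a_1X$ without zeros on the open ray has size $\asymp|a_0|+|a_1|r$. The same applies to $a_2+a_3X$, $1+X$ and $1+T$.
\end{proof}

For a fixed $x_\infty$ with $\Re x_\infty>0$, put
\[
\mathcal E(u,\mu)=\frac1{\Gamma(u)}\int_0^\infty(x_\infty+v)^{u-1}e^{-\mu v}dv
=e^{\mu x_\infty}\mu^{-u}-\sum_{n\ge0}\frac{x_\infty^{u+n}\mu^n}{\Gamma(u+n+1)} .
\]
The last expression continues $\mathcal E$ along every path avoiding $\mu=0$. Rotating the ray of integration by $\pm\pi/4$, we see that the principal branch is bounded when $u$ is bounded, $\Re\mu$ is bounded below and $|\mu|$ is large.

\begin{lemma}\label{onedim}
Let $\varphi,\psi$ be rational functions of $e^x$ without zeros or poles on $I_\alpha$, with $|\arg\varphi|\le\theta<\pi$ there. Let $e_1,f_1$ be the orders of $\psi,\varphi$ at $x=0$, and let $e_\infty,f_\infty$ be their orders at $e^{-x}=0$. Define the \emph{exponents}
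\[
\mu_1=u+e_1-f_1z,\qquad\mu_\infty=y+e_\infty-f_\infty z .
\]
Let $\epsilon>0$, and cut $I_\alpha$ at a sufficiently distant point $x_\infty$. For $\Re\mu_1,\Re\mu_\infty>0$, the parts of $\Gamma(u)^{-1}\int_{I_\alpha}x^{u-1}e^{-yx}\psi\varphi^{-z}dx$ before and after $x_\infty$ are
\[
F_1(z)=\frac1{\Gamma(u)}\Bigl(h+\sum_{j\ge0}\frac{h_{1,j}}{\mu_1+j}\Bigr),\qquad
F_\infty(z)=\sum_{j\ge0}h_{\infty,j}\,\mathcal E(u,\mu_\infty+j).
\]
Here $h$, $2^jh_{1,j}$ and $2^jh_{\infty,j}$ are entire in $(u,y,z)$. They are $O(e^{(\theta+\epsilon)|\Im z|})$, uniformly in $j$ and for bounded $u,y,\Re z$. Moreover $h_{1,0}$ and $h_{\infty,0}$ have no zeros, and $h_{1,j}$ is a polynomial in $y$ of exact degree $j$.
\end{lemma}

Next let $E\supset\CC$ be a field. Let $\mathcal D_E$ be the ring of differential operators in $p,q$ with coefficients in $E[p^{\pm1},q^{\pm1}]$. Put $\vartheta_p=p\partial_p$, $\vartheta_q=q\partial_q$ and
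\[
H_g=(b-dp^{-1})\vartheta_p-(b+aq^{-1})\vartheta_q=P_p\partial_q-P_q\partial_p,\qquad
\mathcal J_g=\mathcal D_EP_g+\mathcal D_EH_g ,
\]
where $P_p,P_q$ are the partial derivatives of $P$. The elements of $\mathcal J_g$ send $1/P_g$ to Laurent polynomials.

\begin{lemma}\label{rank}
\begin{enumerate}
\item Let $f=\sum_g\Theta_g(1/P_g)$ be a finite sum over pairwise non-proportional matrices, with $\Theta_g\in\mathcal D_E$. Expand $f=\sum f_{m,n}p^mq^n$ in $E((q))((p))$. If the matrix $(f_{m,n})$ has finite rank, then $\Theta_g\in\mathcal J_g$ for every $g$.
\item If $g$ is neither diagonal nor antidiagonal, then $\mathcal J_g\cap E[\vartheta_p,\vartheta_q]=0$.
\end{enumerate}
\end{lemma}

Lemmas \ref{onedim} and \ref{rank} are proved in Section \ref{s7}. In the next lemma, functions are compared in the region where all the variables have large real part.

\begin{lemma}\label{mono}
Let $U$ be a product of right half-planes. Let $z_1,\dots,z_N$ be distinct functions of the form $($a coordinate$)+($a constant$)$, each having a zero in $U$. Then the products
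\[
\prod_{j=1}^Nz_j^{\omega_j}(\log z_j)^{e_j}
\]
are linearly independent over the meromorphic functions on $U$. Here $e_j\in\ZZ_{\ge0}$, and each $\omega_j$ runs over the affine-linear functions whose constant term has real part in $[0,1)$.
\end{lemma}

\begin{proof}
Continue a relation along a loop with arbitrary winding numbers $n_j$ around $z_j=0$. Each factor becomes $e^{2\pi\ii n_j\omega_j}z_j^{\omega_j}(\log z_j+2\pi\ii n_j)^{e_j}$. At a generic point, distinct exponents $\omega$ give distinct values $e^{2\pi\ii\omega}$. The products are therefore linearly independent exponential polynomials in $(n_j)\in\ZZ^N$, so the coefficients vanish.
\end{proof}

The last lemma is due to Amitsur \cite{Am}; see also \cite{BS}. We include its short proof.

\begin{lemma}\label{amitsur}
Let $T_1,\dots,T_R$ be linear maps between two vector spaces over an infinite field. If every nontrivial linear combination of them has infinite rank, then $T_1v,\dots,T_Rv$ are linearly independent for some $v$.
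\end{lemma}

\begin{proof}
Choose $v$ so that the span $W$ of the $T_jv$ has maximal dimension. If $\dim W<R$, a nontrivial combination $T_0$ kills $v$. Choose $v'$ with $T_0v'\notin W$. For all but finitely many scalars $\epsilon$, the span at $v+\epsilon v'$ has larger dimension, a contradiction.
\end{proof}

\section{Zeta-functions associated with an arbitrary matrix}\label{s3}

From now on $g\in\GL_2(\CC)$ is arbitrary, and is equipped with an admissible pair $(\alpha,\beta)$. All our results hold for each choice of this pair. In \eqref{R3}, the matrix $g^{-1}$ is equipped with $(\beta,\alpha)$.

\begin{definition}
We put $Z(u,s;y,w;g)=\mathcal Z[1/P_g]$, where
\begin{equation}\label{def}
\mathcal Z[f]=\frac1{\Gamma(u)\Gamma(s)}\int_{I_\beta}\int_{I_\alpha}x^{u-1}t^{s-1}e^{-yx-wt}f(e^{-x},e^{-t})\,dx\,dt .
\end{equation}
\end{definition}

\begin{theorem}\label{conv}
The integral $Z$ converges absolutely and is holomorphic when $u,s,y,w$ have positive real parts and $\Re\ell>1$ for all $\ell\in\mathcal L(g)$. If $g$ satisfies \eqref{cond}, then $Z=\xi_D(u,s;y,w-1;g)$ for a suitable admissible pair.
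\end{theorem}

\begin{proof}
Divide the domain into four parts with coordinates $r'=r^{\pm1}$ and $\rho'=\rho^{\pm1}$ in $(0,1]$. By \eqref{size} and $\det g\ne0$, on each part we have $|P|\asymp r'+\rho'$ if the corresponding $a_j$ vanishes, and $|P|\asymp1$ otherwise. Up to logarithmic factors, the rest of the integrand has the size of $r'^{\lambda-1}\rho'^{\kappa-1}dr'd\rho'$. Here $\lambda\in\{u,y\}$, $\kappa\in\{s,w\}$, and $\lambda+\kappa$ is the form attached to $a_j$. The first assertion follows.

Assume \eqref{cond}. If the two arcs make no zero angle, then $(0,0)$ is admissible, and the inner integral divided by $\Gamma(u)$ produces $e^t\Phi(ge^t,u,y)/(ce^t+d)$. If they do make a zero angle, the circle containing $g([1,\infty])$ is tangent to the extended real line and different from it. Apart from the point of contact, it lies in one open half-plane. Take $\beta=0$, and take $\alpha=\pm\pi/2$ pointing into the other half-plane. This pair is admissible, and Cauchy's theorem moves the inner path back to $(0,\infty)$.
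\end{proof}

Put $\gamma_g=(a+bq)/(c+dq)$, and expand
\[
\frac1{P_g}=\sum_{m\ge0}\frac{\gamma_g^m}{c+dq}\,p^m=\sum_{m,n}A^g_{m,n}p^mq^n\quad\text{in }\CC((q))[[p]] .
\]
Since $\infty$ is not an interior point of $g\Lambda_\beta$, the function $c+dq$ has no zero on $I_\beta$. For large $\Re s$ and $\Re w$ we may thus define
\[
L^g_m(s,w)=\frac1{\Gamma(s)}\int_{I_\beta}t^{s-1}e^{-wt}\frac{\gamma_g^m}{c+dq}\,dt .
\]
We set $A^g_{m,n}=0$ and $L^g_m=0$ for all other complex values of the indices.

\begin{lemma}\label{expand}
Let $N\ge1$. The function $Z-\sum_{0\le m<N}L_m^g(s,w)(y+m)^{-u}$ is holomorphic for $\Re y>1-N$ and sufficiently large $\Re u,\Re s,\Re w$. The function $L^g_m-\sum_{n<N}A^g_{m,n}(w+n)^{-s}$ is holomorphic for $\Re w>-N$ and sufficiently large $\Re s$.
\end{lemma}

\begin{proof}
By Cauchy's theorem, $\int_{I_\alpha}x^{u-1}e^{-yx}dx=\Gamma(u)y^{-u}$. Hence the first function is $\mathcal Z[(p\gamma_g)^N/P]$. Since $\gamma_g=O(\rho+\rho^{-1})$, Theorem \ref{conv} applies to it. The second function is an integral like $L_m^g$, with a kernel which is $O(q^N)$ at $q=0$ and has at most a pole at $t=0$.
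\end{proof}

\section{Relations and their completeness}\label{s4}

Let $\mathcal M$ be the field of functions which are meromorphic when $\Re u,\Re s,\Re y,\Re w$ are sufficiently large. By \eqref{size}, $\mathcal Z[f]\in\mathcal M$ for $f\in\CC[p^{\pm1},q^{\pm1},1/P]$. Directly and by integration by parts, we have
\[
\mathcal Z[pf]=D_y\mathcal Z[f],\qquad \mathcal Z[\vartheta_pf]=(D_u^{-1}-y)\mathcal Z[f],
\]
and similarly for $q$. Thus each $\Theta\in\mathcal D_\CC$ gives a difference operator $\widehat\Theta$ with $\widehat\Theta Z=\mathcal Z[\Theta(1/P)]$.

\begin{theorem}[Difference and duality relations]\label{rel}
For every $g$, the relations \eqref{R1}--\eqref{R3} hold. Moreover $\widehat\Theta Z=0$ for every $n\ge0$ and each of the operators
\begin{gather*}
\Theta=(c-ap)^n\partial_p^np^n-(c+dq)^n\partial_q^nq^n,\qquad
\Theta=(bp-d)^n\partial_p^n-(a+bq)^n\partial_q^n,\\
\Theta=(bp-d)^n\partial_p^np^n-(c+dq)^n\partial_q^n .
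\end{gather*}
\end{theorem}

\begin{proof}
As in \cite{KT}, everything comes from identities for the kernel. The relations \eqref{R1}--\eqref{R3} express $\mathcal Z[1]=y^{-u}w^{-s}$, $H_g(1/P)=0$ and $P_{g^{-1}}(q,p)=-P_g(p,q)/\det g$. The operators $\partial_p^n$, $\partial_q^n$, $\partial_p^np^n$, $\partial_q^nq^n$ send $1/P$ to $n!P^{-n-1}$ times $(a+bq)^n$, $(bp-d)^n$, $(c+dq)^n$, $(c-ap)^n$, respectively.
\end{proof}

We have $\prod_{k=1}^n(\vartheta_p+k)=\partial_p^np^n$ and $\bigl(\prod_{k=1}^n(\vartheta_p-k)\bigr)p=p^{n+1}\partial_p^n$. Hence, in view of \eqref{R3}, these three families are those of \cite[Theorem 4.3]{KT}, up to translation.

We now turn to the converse. Let $\KK$ be the subfield of $\mathcal M$ generated by
\begin{itemize}
\item all meromorphic functions on $\CC^4$,
\item all elements of $\mathcal M$ depending only on $(u,y)$, and
\item all elements of $\mathcal M$ depending only on $(s,w)$.
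\end{itemize}
For instance, $\KK$ contains $y^{-u}$, $w^{-s}$, $\Phi(z,u,y)$ and $\Phi(z,s,w)$, with all their translates and derivatives.

Let $\mathcal G$ be any set of pairwise non-proportional matrices, each with one admissible pair. For $\iota=(g,\mu,\nu,i,j,\kappa,\lambda)\in\mathcal G\times\ZZ_{\ge0}^2\times\CC^4$, let $\mathsf X_\iota$ be an indeterminate, and put
\[
Z_\iota=\partial_u^\mu\partial_s^\nu Z(u-i,s-j;y+\kappa,w+\lambda;g).
\]
Derivatives in $y$ and $w$ reduce to these functions by the trivial formulas
\begin{equation}\label{trivial}
\partial_yZ=-uD_uZ,\qquad\partial_wZ=-sD_sZ .
\end{equation}
The functions with $(u,y)$ and $(s,w)$ interchanged reduce to this form by \eqref{R3}. Multiplying $g$ by a scalar only divides $Z$ by that scalar.

\begin{theorem}[Completeness]\label{complete}
The kernel of the homomorphism of $\KK$-algebras
\[
\KK[(\mathsf X_\iota)_\iota]\longrightarrow\mathcal M,\qquad\mathsf X_\iota\longmapsto Z_\iota,
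\]
is generated by the polynomials of degree one obtained from \eqref{R1} and \eqref{R2}, for $g\in\mathcal G$, by translating the four variables and differentiating in $u$ and $s$.
\end{theorem}

Let $\mathsf N$ be the $\CC(y,w)$-span of the linear parts of these polynomials. We first relate $\mathsf N$ to $\mathcal J_g$. If $y,w$ are elements of the field $E$, then the operators
\[
\Pi_{ij\kappa\lambda}=(y+\vartheta_p)^i(w+\vartheta_q)^jp^\kappa q^\lambda\qquad(i,j\in\ZZ_{\ge0},\ \kappa,\lambda\in\ZZ)
\]
form an $E$-basis of $\mathcal D_E$. We have $\Pi_{ij\kappa\lambda}\vartheta_p=\Pi_{i+1,j,\kappa,\lambda}-(y+\kappa)\Pi_{ij\kappa\lambda}$, and similarly for $\vartheta_q$. Fix $g,\mu,\nu$, and identify $\Pi_{ij\kappa\lambda}$ with $\mathsf X_\iota$. Then
\begin{equation}\label{dict}
\Pi_{ij\kappa\lambda}P_g\ \text{and}\ \Pi_{ij\kappa\lambda}H_g\ \text{are the linear parts of the translates of \eqref{R1} and \eqref{R2}.}
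\end{equation}
These elements span $\mathcal J_g$ over $E$.

For $m,n\in\CC$ put
\begin{align*}
L_{\iota,m}&=(-\log(y+m))^\mu(y+m)^i\,\partial_s^\nu L^g_{m-\kappa}(s-j,w+\lambda),\\
M_\iota(m,n)&=(-\log(y+m))^\mu(y+m)^i\,(-\log(w+n))^\nu(w+n)^j\,A^g_{m-\kappa,n-\lambda}.
\end{align*}
By Lemma \ref{expand}, for every real $K$ we have
\begin{align}
Z_\iota&=\sum_{\Re m<K}L_{\iota,m}(y+m)^{-u}+(\text{holomorphic for }\Re y>-K),\label{e1}\\
L_{\iota,m}&=\sum_{\Re n<K}M_\iota(m,n)(w+n)^{-s}+(\text{holomorphic for }\Re w>-K).\label{e2}
\end{align}
Both sums are finite, and in each line the other variables have large real parts.

Let $E'$ be the field generated over $\CC$ by all $(z+m)^\omega$ and $\log(z+m)$. Here $m,\omega\in\CC$, and $z$ runs over $y$, $w$ and possibly finitely many further variables.

\begin{lemma}\label{infrank}
Let $\mathcal B$ be a finite set of indices such that the $\mathsf X_\iota$ $(\iota\in\mathcal B)$ are linearly independent modulo $\mathsf N$. Then every nontrivial $E'$-linear combination of the matrices $M_\iota$ $(\iota\in\mathcal B)$ has infinite rank.
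\end{lemma}

\begin{proof}
Suppose that $M=\sum c_\iota M_\iota$ has finite rank. The $c_\iota$ lie in the subfield $E$ generated by the variables and by those generators of $E'$ for which $m$ belongs to a finite set $S$. Write
\[
M(m,n)=\sum_{\chi,\chi'}\chi(y+m)\chi'(w+n)M^{\chi\chi'}(m,n).
\]
Here $\chi,\chi'$ run over the functions $z^\omega(\log z)^e$ with $0\le\Re\omega<1$, and $M^{\chi\chi'}$ has entries in $E$. This groups the indices according to $\mu,\nu$ and the classes of $i,j$ modulo $\ZZ$.

Consider a minor of $M$ whose rows and columns are outside $S$. It is an $E$-linear combination of products $\prod_m\chi_m(y+m)\prod_n\chi'_n(w+n)$. These products are linearly independent over $E$ by Lemma \ref{mono}. The coefficient of the product with all $\chi_m=\chi$ and all $\chi'_n=\chi'$ is the same minor of $M^{\chi\chi'}$. Hence every $M^{\chi\chi'}$ has finite rank. Restricting $(m,n)$ to a coset of $\ZZ^2$ also separates the classes of $\kappa,\lambda$ modulo $\ZZ$.

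We may therefore treat one group, in which $\mu,\nu$ are fixed and $(i,j,\kappa,\lambda)$ lies in one coset of $\ZZ^4$. A common translation permutes the relations. Its effect on the matrix is to rescale and relabel the rows and columns, and to add constants to $y,w$. So we may assume $i,j\in\ZZ_{\ge0}$ and $\kappa,\lambda\in\ZZ$. The matrix of finite rank is then
\[
\Bigl(\sum_\iota c_\iota(y+m)^i(w+n)^jA^g_{m-\kappa,n-\lambda}\Bigr)_{m,n\in\ZZ},
\]
which is the coefficient matrix of $\sum_\iota c_\iota\Pi_{ij\kappa\lambda}(1/P_g)$. Lemma \ref{rank}(1) and \eqref{dict} give $\sum c_\iota\mathsf X_\iota\in E\otimes_{\CC(y,w)}\mathsf N$. Thus all $c_\iota$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Choose a set of the $\mathsf X_\iota$ which is a basis modulo $\mathsf N$. Modulo the stated relations, every polynomial is a polynomial in these. It therefore suffices to prove that, for $\mathcal B$ as in Lemma \ref{infrank}, the $Z_\iota$ $(\iota\in\mathcal B)$ are algebraically independent over $\KK$.

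Suppose that they satisfy a nontrivial relation. Its coefficients involve finitely many generators of $\KK$. Let $f_1,\dots,f_h$ be those of the second kind, which depend only on $(u,y)$. Take $h+1$ independent copies $(s_\tau,w_\tau)$, $0\le\tau\le h$, of the pair $(s,w)$, and denote their substitution by a superscript $\tau$. Put $r=|\mathcal B|$ and $R=(h+1)r$, and form $E'$ with the variables $y,w_0,\dots,w_h$.

On the finitely supported vectors $v=(v_{\tau,n})$ over $E'$, consider the $R$ linear maps
\[
v\longmapsto\Bigl(\sum_nM^\tau_\iota(m,n)v_{\tau,n}\Bigr)_m\qquad(\iota\in\mathcal B,\ 0\le\tau\le h).
\]
Restricting to one value of $\tau$, we see from Lemma \ref{infrank} that every nontrivial combination has infinite rank. By Lemma \ref{amitsur}, there are $v$ and $m_1,\dots,m_R$ such that
\begin{equation}\label{det}
\det\Bigl(\sum_nM^\tau_\iota(m_k,n)v_{\tau,n}\Bigr)_{(\iota,\tau),\,k}\ne0 .
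\end{equation}

We claim that $\Delta=\det(L^\tau_{\iota,m_k})$ is nonzero. Apply \eqref{e2} with $K$ large. Let $U'$ be the domain where all $\Re w_\tau>-K$ and the other real parts are large. Consider the field generated by the meromorphic functions on $U'$ and by the constant powers and logarithms of the $w_\tau+n$ with $\Re n<K$. By Lemma \ref{mono}, the corresponding functions $(w_\tau+n)^{-s_\tau}$ are algebraically independent over this field. Now $\Delta$ is a polynomial in them, and its homogeneous part of degree $R$ is nonzero by \eqref{det}. This proves the claim.

Next apply \eqref{e1} with $K>\max_k\Re m_k$. Let $U$ be the domain where $\Re y>-K$ and the other real parts are large. Let $\mathbb F$ be the field generated by the meromorphic functions on $U$ and by the constant powers and logarithms of the $y+m$ with $\Re m<K$. By Lemma \ref{mono}, the corresponding $(y+m)^{-u}$ are algebraically independent over $\mathbb F$. The $R$ functions $Z^\tau_\iota$ are affine-linear in them, with independent linear parts because $\Delta\ne0$. Hence the $Z_\iota^\tau$ are algebraically independent over $\mathbb F$.

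On the other hand, each of the $h+1$ copies of the assumed relation is a nontrivial relation over $\mathbb F(f_1,\dots,f_h)$. So the field generated by the $f_k$ and the $Z^\tau_\iota$ has transcendence degree at most
\[
h+(h+1)(r-1)=R-1
\]
over $\mathbb F$. This is a contradiction.
\end{proof}

\begin{corollary}\label{pde}
The function $Z(u,s;y,w;g)$ satisfies a nontrivial algebraic partial differential equation over $\KK$ if and only if $g$ is diagonal or antidiagonal.
\end{corollary}

\begin{proof}
For the other matrices, Lemma \ref{rank}(2) and \eqref{dict} show that the $\mathsf X_\iota$ with $i,j\in\ZZ$ and $\kappa=\lambda=0$ are independent modulo $\mathsf N$. So the corresponding $Z_\iota$ are algebraically independent. By \eqref{trivial}, the partial derivatives of $Z$ are triangular linear combinations of some of them, with nonzero diagonal coefficients. Hence they are also algebraically independent.

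If $g$ is diagonal or antidiagonal, then $1/P$ is killed by $\Theta=\vartheta_p+\vartheta_q+1$ or $\Theta=\vartheta_p-\vartheta_q$, respectively. By \eqref{trivial}, the relation $D_uD_s\widehat\Theta Z=0$ is a linear differential equation in $y,w$.
\end{proof}

\section{Analytic continuation}\label{s5}

Let $\Omega_g\subset\CC^4$ be the set where none of the numbers
\[
y,\qquad w,\qquad \ell-1\quad(\ell\in\mathcal L(g)\setminus\{u+s\})
\]
lies in $(-\infty,0]$. It is open, dense and star-shaped about $(2,2,2,2)$. Let $\mathcal H_g$ be the family of hyperplanes
\[
y=-k,\qquad w=-k,\qquad\ell=1-k\qquad(k\in\ZZ_{\ge0},\ \ell\in\mathcal L(g)),
\]
from which we omit $y+w=1-k$ $(k\ge1)$ if $g$ is diagonal.

\begin{theorem}\label{cont}
For every $g\in\GL_2(\CC)$ the following hold.
\begin{enumerate}
\item $Z$ extends holomorphically to $\Omega_g$, except for simple poles along $u+s=1,0,-1,\dots$ when $g1=1$.
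\item $Z$ continues meromorphically along every path which avoids $\mathcal H_g$ and, if $g\infty=\infty$, also the hyperplanes on which $y$ or $w$ is a positive integer.
\item Every member of $\mathcal H_g$ is a true singularity: it has a point, lying on no other member, near which $Z$ is unbounded on $\Omega_g$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with all four real parts greater than $1$. In \eqref{factor} we use the formula
\begin{equation}\label{MB}
\frac1{1+v}=\frac1{2\pi\ii}\int_{\Re z=1/2}v^{-z}\frac{\pi\,dz}{\sin\pi z}\qquad(|\arg v|<\pi)
\end{equation}
with $v=\rho\phi$. By \eqref{adm} and Fubini's theorem, the variables $x$ and $t$ separate. Apply Lemma \ref{onedim} to the $x$-integral with $(\varphi,\psi)=(\phi,e^x/(a_0+a_1X))$. Apply it to the $t$-integral with $(\varphi,\psi)=(e^{-\ii\beta}T,e^t)$ and $\theta=0$, writing $G,h'$ in place of $F,h$. We obtain
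\[
Z=\sum_{\sigma,\tau\in\{1,\infty\}}Z_{\sigma\tau},\qquad
Z_{\sigma\tau}=\frac1{2\pi\ii}\int_{\Re z=1/2}F_\sigma(z)G_\tau(z)\frac{\pi\,dz}{\sin\pi z}.
\]
We take $\epsilon$ with $\theta+2\epsilon<\pi$, where $\theta$ is as in \eqref{adm}. The integrands then decay exponentially in vertical strips, locally uniformly on $\CC^4$.

The exponents of $G_1$ and $G_\infty$ are $s-z$ and $w-1+z$. With $\lambda_1=u$ and $\lambda_\infty=y$, the exponent of $F_\sigma$ is
\[
\mu_\sigma=\begin{cases}\lambda_\sigma-1+z&(\sigma=g1),\\ \lambda_\sigma-z&(\sigma=g\infty),\\ \lambda_\sigma&(\text{otherwise}).\end{cases}
\]
We prove (1) and (2) for each $Z_{\sigma\tau}$.

\smallskip
\emph{Case 1: $\sigma\ne g\tau$.} Move the line to the left if $\tau=1$, and to the right if $\tau=\infty$. The real parts of the exponents do not decrease, so we cross only poles of $1/\sin\pi z$. At each of them, both exponents have the form (a variable)$+$(a nonnegative integer). The poles $1/(u+j)$ and $1/(s+j)$ are cancelled by the gamma factors. Hence the residues are singular only where $y$ or $w$ belongs to $\ZZ_{\le0}$.

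If both exponents depend on $z$, the remaining integral is holomorphic in an arbitrarily large ball. If $\mu_\sigma=\lambda_\sigma$, we integrate the series for $F_\sigma$ term by term, and the only singularities in the ball come from the factors $\mathcal E(u,y+j)$.

\smallskip
\emph{Case 2: $\sigma=g\tau$ and $(\sigma,\tau)\ne(\infty,\infty)$.} We treat $\tau=1$. The case $(\sigma,\tau)=(1,\infty)$ is identical, with the roles of $F$ and $G$ exchanged. Moving the line to the right, we obtain
\begin{equation}\label{res}
Z_{\sigma1}=-\sum_{m=1}^N(-1)^mF_\sigma(m)G_1(m)+\Gamma(1-s)\sum_{j=0}^N(-1)^j\bigl(h'_{1,j}F_\sigma\bigr)\big|_{z=s+j}+R_N .
\end{equation}
Locally, $R_N$ is the integral over a line far to the right which avoids the poles, together with the finitely many residues not displayed. Given a ball in $\CC^4$, take $N$ so large that $\Re\mu_\sigma>0$ on this line and at these poles. Then $R_N$ is single-valued and meromorphic in the ball, with poles at most along $s\in\ZZ_{>0}$.

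In the two sums, $F_\sigma$ has the exponents $\lambda_\sigma+m-1$ and $\lambda_\sigma+s-1+j$. This proves (2). It also proves (1), apart from possible poles along $s\in\ZZ_{>0}$. These arise when $z=s+j$ collides with $z=m$. On $\Omega_g$, the two residues add up to an integral over a small circle around $m$, inside which $F_\sigma$ is holomorphic. (For $\sigma=1$ we may assume $u\notin\ZZ$ here.) Hence these poles cancel.

\smallskip
\emph{Case 3: $\sigma=\tau=\infty=g\infty$.} The principal branch of the integrand is holomorphic outside the half-lines
\[
(-\infty,0],\quad1-w+(-\infty,0]\qquad\text{and}\qquad[1,\infty),\quad y+[0,\infty).
\]
On $\Omega_g$ the first two are disjoint from the last two. So they are separated by a contour which is the graph of a function of $\Im z$ and agrees with $\Re z=1/2$ outside a compact set. The integral does not depend on the choice of this contour, which proves (1).

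Now take a path on which $y,w\notin\ZZ$ and $y+w\notin\ZZ_{\le1}$. The singular points of the integrand lie in $\ZZ$, $y+\ZZ_{\ge0}$ and $1-w-\ZZ_{\ge0}$, and they stay a positive distance apart. Choose a bounded smooth time-dependent vector field which agrees near each point with its velocity, and vanishes outside a horizontal strip. Carrying the contour along its flow continues the integral along the path.

If $g$ is diagonal, we can do better. The function $Z_{\infty\infty}$ is the part of \eqref{def} taken over the two tails of the paths. There $P=dq(1+v)$ with $v=-(a/d)e^{t-x}$, and $\arg v$ tends to $\lim_{x\to\infty}\arg\phi$. For sufficiently distant tails we may use this $v$ in \eqref{MB}. Then $F_\infty$ and $G_\infty$ have only the terms with $j=0$. So the condition $y+w\notin\ZZ_{\le1}$ can be replaced by $y+w\ne1$. This completes the proof of (2).

\smallskip
It remains to prove (3). Since some $A^g_{k,n}$ is nonzero, the second part of Lemma \ref{expand} gives $L^g_k\ne0$. The first part then shows that $y=-k$ is singular, and \eqref{R3} gives the same for $w=-k$.

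In Case 2, let $\ell=\lambda_\sigma+s$, and take a generic point of $\ell=1-k$ with $\Re u>0$. The only unbounded contribution to $Z$ comes from the second sum in \eqref{res}. It is the product of
\[
\Gamma(1-s)\sum_{j=0}^k(-1)^j\bigl(h'_{1,j}h_{\sigma,k-j}\bigr)\big|_{z=s+j}
\]
with $1/(\Gamma(u)(\ell-1+k))$ if $\sigma=1$, and with $\mathcal E(u,\ell-1+k)$ if $\sigma=\infty$. The sum is a polynomial in $w$ of exact degree $k$, so it does not vanish at a generic point.

In Case 3, put $u=s=1$. Since $\mathcal E(1,\mu)=1/\mu$, moving the lines shows that $Z$ is meromorphic in $(y,w)\in\CC^2$. The residue at $z=y$ contributes $\pi(h_{\infty,0}G_\infty)|_{z=y}/\sin\pi y$, which has a pole along $y+w=1$. The rest is holomorphic at a generic point of that line. As $c=0$, the relation \eqref{R1} reads
\[
bZ(y+1,w+1)=dZ(y,w+1)-aZ(y+1,w)-\frac1{yw}.
\]
If $b\ne0$, a pole along $y+w=n$ therefore forces one along $y+w=n-1$.
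\end{proof}

By the identity theorem, the relations of Theorem \ref{rel} hold whenever all their arguments lie in $\Omega_g$. The additional hyperplanes in (2) are not singular on $\Omega_g$. We make no claim about them on the other sheets.

\begin{example}\label{xi}
We have $\xi(u;s)=Z(u,s;1,1;g)$ for $g=\left(\begin{smallmatrix}1&-1\\1&0\end{smallmatrix}\right)$, and $\mathcal L(g)=\{u+w\}$. Thus $\xi(u;s)$ is holomorphic for $u\notin(-\infty,0]$ and $s\in\CC$. It is not entire, contrary to \cite[Theorem 5.3 and Example 5.7]{KT}. Indeed, let $s>0$ and let $u$ decrease to $0$. Since $\Li_0(1-e^{-t})=e^t-1$, the integrand of $\xi(u;s)$ increases to $t^{s-1}$. Hence $\xi(u;s)\to+\infty$.
\end{example}

\section{Relations among poly-Bernoulli polynomials}\label{s6}

For $g1\ne1$, define polynomials $b_g$ in $y,w$ by
\[
\frac{e^{yx+wt}}{P_g(e^x,e^t)}=\sum_{k,m\ge0}b_g(k,m;y,w)\frac{x^kt^m}{k!\,m!}.
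\]
Under \eqref{cond}, they are the poly-Bernoulli polynomials $\mathbb B_m^{(-k)}(y,w-1;g)$ of \cite[Theorem 6.4]{KT}. In this section we put $p=e^x$ and $q=e^t$. The generating function of $b_g(k+i,m+j;y+\kappa,w+\lambda)$ is then $e^{yx+wt}\Pi_{ij\kappa\lambda}(1/P_g)$. Hence $b_g$ satisfies \eqref{R1} and \eqref{R2} with $(u,s)=(-k,-m)$. The next theorem shows that no new linear recurrence appears, even at special values of $y$ and $w$.

\begin{theorem}\label{linear}
Fix $y,w\in\CC$, and let $g$ run over pairwise non-proportional matrices with $g1\ne1$. Suppose that a finite sum
\[
\sum_g\sum_{i,j,\kappa,\lambda\in\ZZ}c_{gij\kappa\lambda}(k,m)\,b_g(k+i,m+j;y+\kappa,w+\lambda)
\]
with polynomial coefficients vanishes for all large $k,m$. Then, as a formal linear expression, it is a $\CC[k,m]$-linear combination of the linear parts of integer translates of \eqref{R1} and \eqref{R2}.
\end{theorem}

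\begin{proof}
After a translation we may assume that $i,j\ge0$ and that the sum vanishes for all $k,m\ge0$. Expand the coefficients in the basis $\mu!\,\nu!\binom k\mu\binom m\nu$. Multiplication by this basis element changes the generating function above into
\[
x^\mu t^\nu e^{yx+wt}\,\Pi_{i+\mu,j+\nu,\kappa,\lambda}(1/P_g).
\]
Since $x,t,e^x,e^t$ are algebraically independent, the total coefficient of each $x^\mu t^\nu$ vanishes. Apply Lemma \ref{rank}(1) with $E=\CC$, and then \eqref{dict}. The part belonging to $(\mu,\nu)$, translated by $(\mu,\nu)$, is thus a combination of the stated linear parts. Translating back gives the assertion.
\end{proof}

\begin{remark}
Linearity cannot be dropped here in general. For $g'=g\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ we have $b_{g'}(k,m;y,w)=(-1)^mb_g(k,m;y,1-w)$, as in \cite[Theorem 6.5]{KT}. When $2w\in\ZZ$, squaring gives an additional relation.
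\end{remark}

For the classical numbers, however, the nonlinear statement is true.

\begin{theorem}\label{numbers}
Consider polynomial relations, with coefficients in $\CC[k,m]$, among finitely many of
\[
B_{m+j}^{(-k-i)},\quad C_{m+j}^{(-k-i)},\quad B_{k+i}^{(-m-j)},\quad C_{k+i}^{(-m-j)}\qquad(i,j\in\ZZ).
\]
Those which hold for all large $k,m$ form the ideal generated by the translates of \eqref{classical}.
\end{theorem}

\begin{proof}
By \eqref{classical} we can eliminate all the symbols except the $C_{m+j}^{(-k-i)}$. We must show that these satisfy no nontrivial relation. We use derivations of Dirichlet series with respect to primes, following the ideas of Ostrowski \cite{Os} and Shapiro--Sparer \cite{SS}.

Take indeterminates $Y_\ell,W_\ell$ for the primes $\ell$. Write $Y^n=\prod_\ell Y_\ell^{v_\ell(n)}$, and define $W^n$ similarly. Over the domain $\mathcal R=\CC[k,m,W_2,W_3,W_5,\dots]$, form the power series
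\[
\mathcal C_{ij}=\sum_{n\ge1}c_{ij}(n)Y^n,\qquad c_{ij}(n)=n^i\sum_{r=1}^n(-1)^{r-1}\binom{n-1}{r-1}(-r)^jW^r .
\]
The generating function of $C_m^{(-k)}$ is $\sum_{n\ge1}n^ke^{-t}(1-e^{-t})^{n-1}$. So for large even $m$, the substitution $W^r=r^m$ makes $\mathcal C_{ij}$ a finite sum, and $Y^n=n^k$ then turns it into $C_{m+j}^{(-k-i)}$. The sequences $k^en^k$ are linearly independent on large integers, and so are the $m^er^m$ on large even integers. A nontrivial relation therefore gives a nonzero polynomial $\Psi$ over $\mathcal R$ with $\Psi((\mathcal C_{ij}))=0$.

Take such a $\Psi$ of least degree, and let $\Psi_{ij}$ be its partial derivatives evaluated at $(\mathcal C_{ij})$. They are not all zero. Let $n_0$ be the least index such that $Y^{n_0}$ occurs in one of them, and let $\pi_{ij}\in\mathcal R$ be the coefficient of $Y^{n_0}$ in $\Psi_{ij}$. For every prime $\ell$ we have $\sum\Psi_{ij}\,\partial\mathcal C_{ij}/\partial Y_\ell=0$. The coefficient of $Y^{n_0}$ in this identity is
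\[
\sum_{i,j}\pi_{ij}\,c_{ij}(\ell)=0 .
\]
Let $\ell$ be large, and let $\ell'\in(\ell/2,\ell]$ be a prime. Then $W_{\ell'}$ does not occur in the $\pi_{ij}$, and it occurs in $c_{ij}(\ell)$ only for $r=\ell'$. Hence $\sum\pi_{ij}\ell^i(-\ell')^j=0$. The number of primes in $(\ell/2,\ell]$ tends to infinity. Varying first $\ell'$ and then $\ell$, we find that all $\pi_{ij}$ vanish, a contradiction.
\end{proof}

\begin{example}
We have $\eta(-k;-m)=B_m^{(-k)}$, and the $B_{m+j}^{(-k-i)}$ are independent linear forms in the $C_{m+j}^{(-k-i)}$. Hence the functions $\eta(u+i;s+j)$, $(i,j)\in\ZZ^2$, are algebraically independent over $\CC(u,s)$. Thus the translates of Yamamoto's formula $\eta(u;s)=\eta(s;u)$ generate all polynomial relations over $\CC(u,s)$ among the $\eta(u+i;s+j)$ and $\eta(s+j;u+i)$.
\end{example}

\section{Proofs of Lemmas \ref{onedim} and \ref{rank}}\label{s7}

\begin{proof}[Proof of Lemma \ref{onedim}]
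We may assume $\theta+\epsilon<\pi$. Choose $x_1\in I_\alpha$ close to $0$, and write $\varphi=(x/x_1)^{f_1}\tilde\varphi$. Then $\tilde\varphi(x_1)=\varphi(x_1)$. On $|x|\le2|x_1|$, the functions $\tilde\varphi$ and $x^{-e_1}\psi$ are holomorphic without zeros, and $|\arg\tilde\varphi|\le\theta+\epsilon$. Define $h_{1,j}$ by
\[
x_1^{u+e_1}e^{-yx}x^{-e_1}\psi\,\tilde\varphi^{-z}=\sum_{j\ge0}h_{1,j}(x/x_1)^j .
\]
Cauchy's estimate gives the bound for $h_{1,j}$, and the assertions on zeros and degrees are immediate. Replace the path from $0$ to $x_1$ by a segment. Termwise integration then gives $\sum_jh_{1,j}/(\mu_1+j)$. The integral from $x_1$ to $x_\infty$ is the function $h$.

On the tail, put $v=e^{x_\infty-x}$ and write $\varphi=v^{f_\infty}\hat\varphi$. If $x_\infty$ is sufficiently distant, $\hat\varphi$ and $v^{-e_\infty}\psi$ have the same properties on $|v|\le2$. Define $h_{\infty,j}$ by
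\[
e^{-yx_\infty}v^{-e_\infty}\psi\,\hat\varphi^{-z}=\sum_{j\ge0}h_{\infty,j}v^j .
\]
Replacing the tail by $x_\infty+[0,\infty)$ and integrating termwise, we obtain $F_\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rank}]
(1) We have $P_g=(c+dq)(1-\gamma_gp)$, where the $\gamma_g\in E(q)$ are nonconstant and pairwise distinct. Take partial fractions in $p$ over $E(q)$. For large $m$, the coefficient of $p^m$ in $f$ is
\[
f_m=\sum_g\pi_g(m)\gamma_g^m,\qquad\pi_g\in E(q)[m],
\]
and $\pi_g=0$ exactly when $\Theta_g(1/P_g)$ has no pole at $p=1/\gamma_g$.

Suppose that $\pi_g\ne0$. For large $N$, the operator $(D_m-\gamma_g)^{\deg\pi_g}\prod_{g'\ne g}(D_m-\gamma_{g'})^N$ turns $f_m$ into $h\gamma_g^m$ with $0\ne h\in E(q)$. By assumption the $f_m$ span a finite-dimensional space over $E$, and hence so do the $h\gamma_g^m$. This is impossible, since $\gamma_g$ is nonconstant. Thus $\Theta_g(1/P_g)$ has no pole at $p=1/\gamma_g$.

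Fix $g$. For a Laurent polynomial $h$, we have the identities of operators
\[
P_pP_q+bP=-\det g,\qquad \partial_qP_ph=\partial_pP_qh+H_g(h)+hH_g .
\]
By the first, every Laurent polynomial is a multiple of $P_p$ modulo $P$. By the second, we can then lower the exponent $j>0$ in any term $\partial_p^i\partial_q^jh$, modulo $\mathcal J_g$. So if $\Theta_g\notin\mathcal J_g$, then
\[
\Theta_g\equiv\sum_{i=0}^n\partial_p^ih_i\pmod{\mathcal J_g}
\]
with Laurent polynomials $h_i$ and $P\nmid h_n$. Since $a+bq$ and $c+dq$ are coprime, Gauss's lemma shows that $h_n$ does not vanish at $p=1/\gamma_g$. Then $\Theta_g(1/P)$ has a pole of order $n+1$ there, a contradiction.

(2) Let $\Theta\in E[\vartheta_p,\vartheta_q]$ be nonzero of degree $n$, with leading form $\Theta_n$. Up to terms with a pole of lower order along $P=0$, the function $\Theta(1/P)$ equals
\[
(-1)^nn!\,\Theta_n(pP_p,qP_q)P^{-n-1}.
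\]
At $p=1/\gamma_g$ we have
\[
\frac{qP_q}{pP_p}=-\frac{q\det g}{(a+bq)(c+dq)} .
\]
This is nonconstant unless $ac=bd=0$, that is, unless $g$ is diagonal or antidiagonal. Hence $\Theta_n(pP_p,qP_q)$ does not vanish at $p=1/\gamma_g$, and $\Theta\notin\mathcal J_g$.
\end{proof}

\end{document}
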